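# Speculation-Proof Procurement Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A speculator who buys up sellers' items ahead of a procurement auction can profit by withholding supply. I characterize the outcomes that an auctioneer can implement while making every such scheme unprofitable. The speculator may offer any contracts, reallocate items, and commit to punish sellers who refuse him. Sellers' value distributions need not be symmetric or regular. Integer games aside, an outcome is implementable if and only if there is a price below which sellers are treated in order of merit, purchases above that price respect explicit limits, and each group of sellers receives what it could gain by withholding. One sealed-bid format implements all such outcomes. With symmetric regular sellers it is optimal among all auctions, including those that accommodate the speculator. If the auctioneer instead wants a payoff that survives every break-even scheme, she can secure exactly the payoff of the best anonymous posted price.

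**Keywords:** speculation, procurement, mechanism design, collusion, supply withholding.

**JEL Classification Codes:** C72, D44, D82, L41.

## 1 Introduction

### 1.1 Motivation

Before the FCC's Broadcast Incentive Auction, private equity firms bought dozens of television stations, some of which they later withheld from the auction (Doraszelski et al., 2017). Deng (2022) models this strategy. He shows that a speculator who posts an acquisition price always profits against a second-price auction, and profits less, or not at all, against a first-price auction. If the speculator can also sell surplus items back, he can take over a second-price auction entirely. The VCG auction offers no protection.

These findings compare two formats against two schemes. A procurer would like to know more. Is any auction safe against every scheme? What must such an auction give up, and which one is best?

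The difficulty is that the speculator controls the sellers' outside options. A seller who refuses him must bid against the items he has acquired. The speculator can threaten to bid those items aggressively, or to pull them out. An auction that insures sellers against such threats may in turn hand the insurance payments to the speculator.

### 1.2 Overview of the Results

Theorem 1 gives necessary and sufficient conditions for an outcome to be implementable when no scheme may be profitable in any equilibrium. It allows any number of sellers with independent values and positive continuous densities. The one restriction on the auction is that its protection does not rest on an integer game.

The conditions involve a single price $P$. Whenever some value is below $P$, only the lowest-value seller may supply. Above $P$ the auctioneer may discriminate, but each seller's reserve prices are limited. Finally, every group of sellers must be paid its contribution to the sellers' joint surplus.

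All of these outcomes are implemented by a *challenge auction*. Each seller submits a number and may attach a challenge to it. Since the speculator does not know the value of a seller who refuses him, a challenge does not have to protect every type. It only has to protect an average over a suitably chosen fictitious population of types.

Theorem 2 solves the auctioneer's problem for symmetric regular sellers. The lowest cost of buying with reserve price $r$ is, per unit bought,
$$\max\Big\{\text{average price in the second-price auction},\ \ r-\frac{1-F(r)}{f(r)}\Big\}.$$
No auction does better, whether it deters the speculator or accommodates him. In particular, efficiency can be restored, and Myerson's optimal outcome often can. With asymmetric sellers, Myerson's outcome survives only under a more demanding condition (Corollary 1).

These results let the auctioneer select an equilibrium of her auction. Theorem 3 removes that power. The best payoff she can secure against all schemes that break even is that of an anonymous posted price, for all distributions in the model.

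### 1.3 Related Literature

The closest work studies cartels that form before bidders decide to participate. Pavlov (2008) and Che and Kim (2009) build on Laffont and Martimort (2000) and Che and Kim (2006). In their baseline notion, a side contract must be accepted by everyone, and a refusal leads to noncooperative play with unchanged beliefs. They show that the optimal auction often survives if the cartel faces a single total price. They also study optimal design when it does not, in Pavlov's case among linear symmetric menus. The value in Theorem 2 is the procurement counterpart of their symmetric solution, and I claim no novelty for that formula.

Both papers strengthen their implementation results by adding messages. The idea of a message that gives a dissenter his noncooperative payoff comes from this approach. Che and Kim's version handles arbitrary beliefs and uses an integer game.[^1] Such devices are widely regarded as unsatisfactory (Jackson, 1992). Dequiedt (2007) lets a cartel organizer commit to punishments when there are two types.

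To my knowledge, the following are new: the exact characterization under committed punishments with a continuum of types, implementation without an integer game, the merit-order requirement, the bound for auctions that accommodate the speculator, and Theorem 3.

My construction borrows the balanced transfers of d'Aspremont and Gérard-Varet (1979). It also uses the one-report-at-a-time accounting of Crémer and Riordan (1985), in the guaranteed-utility form of Csóka (2021) and Csóka et al. (2024). There the guarantees support efficient decisions under the true prior. Here they hold under a fictitious prior, and they also support outcomes that are inefficient for the sellers. Treating multipliers on participation constraints as a distribution over types follows Jullien (2000).

McAfee and McMillan (1992) derive the optimal ring against a standard auction. Aggarwal et al. (2021) and Liu et al. (2026) study intermediaries whom bidders cannot bypass. In this paper every seller can go directly to the auctioneer.

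Section 2 sets up the model. Section 3 gives the characterization and the challenge auction. Section 4 finds the optimal auction for symmetric sellers, and Section 5 makes comparisons with two benchmarks. Section 6 treats several units, and Section 7 concludes. Omitted proofs are in the Appendix.

[^1]: I describe the details of these two papers from memory. No proof below depends on them.

## 2 Model

An auctioneer wants one item, which she values at $w>0$. Each seller $i\in\mathcal I=\{1,\dots,N\}$, $N\ge2$, owns one item, and the items are interchangeable. Seller $i$ privately knows the value $v_i$ that he places on holding an item. Values are independent. The CDF $F_i$ of $v_i$ on $[0,1]$ has a density $f_i$ that is continuous and positive on $(0,1]$. All parties are risk neutral. Write $\underline v_B=\min_{i\in B}v_i$, with $\underline v_\emptyset=\infty$ and $\underline v=\underline v_{\mathcal I}$, and let
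$$J_i(v)=v+\frac{F_i(v)}{f_i(v)},\qquad K_i(v)=v-\frac{1-F_i(v)}{f_i(v)}.$$

**Auctions.** Each seller has a seat, from which a sealed message $m_i\in M_i$ is sent. Seat $i$ supplies with probability $q_i(m)$ and is paid $t_i(m)$. These functions are measurable and bounded, and $\sum_iq_i\le1$. One message is abstention, which gives $q_i=t_i=0$. Let $y=\sum_iq_i$ and $\tau=\sum_it_i$. The auctioneer cannot see who controls a seat.

**Schemes.** The speculator has no item, values none, and knows only the distributions. After the auction is announced and the sellers learn their values, he commits to an arbitrary game with them. He may buy items and seats, disclose information, make transfers, and return items after the auction. Any seller may stay out, keep his item and seat, and send a message that the other seats do not observe.

Any Bayes–Nash equilibrium of any such game has the following reduced form. At each profile $v$ there is a lottery over message profiles, with mean quantity $y(v)$ and mean payment $\tau(v)$. Seller $i$ ends without an item with probability $x_i(v)$. His interim probability of doing so is $X_i(v_i)$, and his interim payoff is $u_i(v_i)$. Feasibility and incentive compatibility give
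$$y\le\sum_ix_i,\qquad X_i\text{ is nonincreasing},\qquad u_i(v)=u_i(1)+\int_v^1X_i(s)\,ds.\tag{1}$$
I call such data a *rule*. Let the *threat* $\sigma_i$ be the distribution of the other seats' messages when seller $i$ stays out. Then
$$u_i(v)\ \ge\ R_i(v):=\sup_{m_i\in M_i}\mathbb E_{\sigma_i}[t_i-vq_i]\quad\text{for all }v.\tag{2}$$
A *scheme* is a rule together with threats that satisfy (2).

Conversely, every scheme arises in an equilibrium of some game. The speculator asks for all items and seats, runs the rule as a direct mechanism if everyone agrees, and plays $\sigma_i$ if only $i$ refuses.[^2] The speculator's profit and the auctioneer's payoff are
$$\Pi=\mathbb E\Big[\tau-\sum_i(v_ix_i+u_i)\Big],\qquad W=\mathbb E[wy-\tau].$$
Schemes include the equilibria of both of Deng's speculation games, and equilibria in which some types refuse the speculator. An equilibrium of the auction alone is a scheme with $\Pi=0$.

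[^2]: Null sets of reports are immaterial, because the speculator can keep a seller's item with any desired probability.

**Definition 1.** An auction is *speculation-proof* if $\Pi\le0$ for every scheme. It is *finitely speculation-proof* if for each $\varepsilon>0$ there are finite sets $M_i^\varepsilon\subseteq M_i$ such that $\Pi\le\varepsilon$ even when the supremum in (2) is taken only over $M_i^\varepsilon$.

The second property implies the first. It rules out defenses in which a seller protects himself by naming a larger integer than the speculator. The two properties coincide when message sets are compact metric spaces and $q,t$ are continuous. In that case, restricting to a fine finite net lowers each $R_i$ by at most $\varepsilon/N$, which the speculator could refund as a lump sum.

An *outcome* $(q,U)$ consists of supply probabilities $q_i(v)$ with $\sum_iq_i\le1$, whose interim means $Q_i$ are nonincreasing, and payoffs $U_i(v)=U_i(1)+\int_v^1Q_i$ with $U_i(1)\ge0$. An auction *implements* the outcome if one of its equilibria produces it.

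A nonincreasing $X:[0,1]\to[0,1]$ equals $\mu_X([v,1])$ almost everywhere for some measure $\mu_X$ on $(0,1]$. I call the points in the support of $\mu_X$ the *cutoffs* of $X$. They are the reserve prices that $X$ mixes over.

**Lemma 1.** *Let $\Lambda_i$ be CDFs on $[0,1]$, and put $c_i(v)=v+[F_i(v)-\Lambda_i(v)]/f_i(v)$. For every rule, $\int u_i\,d\Lambda_i=\mathbb E[u_i+(v_i-c_i)X_i]$, and hence*
$$\Pi+\sum_i\int u_i\,d\Lambda_i=\mathbb E\Big[\tau-\sum_ic_i(v_i)x_i\Big].\tag{3}$$
*If $\Lambda_i=F_i$ on $[0,P)$, then for every nonincreasing $X:[0,1]\to[0,1]$,*
$$\mathbb E[c_iX]=\mathbb E[\min\{v_i,P\}X]+\int_{(P,1]}\psi_i\,d\mu_X,\qquad \psi_i(r):=(r-P)F_i(r)-\int_P^r\Lambda_i(s)\,ds.\tag{4}$$

A point mass at $1$ gives $c_i=J_i$, and a point mass at $0$ gives $c_i=K_i$.

## 3 Speculation-Proof Outcomes

### 3.1 Characterization

Fix $P\in[0,1]$. Call $r\in(P,1]$ *admissible* for seller $i$ if there is $\lambda\le1$ such that
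$$(v-P)F_i(v)\ge(r-P)F_i(r)+\lambda(v-r)\quad\text{for all }v\in[P,1].$$
When $(v-P)F_i(v)$ is convex on $[P,1]$, this says simply that $K_i(r)\le P$.

Given an outcome and a nonincreasing schedule $\bar y:[0,P]\to[0,1]$, define
$$C_i=\mathbb E\big[U_i(v_i)+(v_i-P)^+Q_i(v_i)\big],\qquad \Delta(B)=\int_0^P\bar y(s)\Pr\big[\underline v_B\le s<\underline v_{\mathcal I\setminus B}\big]\,ds.$$

**Theorem 1.** *An outcome is implemented by a finitely speculation-proof auction if and only if there are $P\in[0,1]$ and a nonincreasing $\bar y:[0,P]\to[0,1]$ such that the following hold.*

*(i) At almost every profile with $\underline v<P$, the lowest-value seller supplies with probability $\bar y(\underline v)$, and no other seller supplies.*

*(ii) At almost every profile with $\underline v>P$, $\sum_iq_i(v)\le\bar y(P)$. Every cutoff of $Q_i$ above $P$ is admissible for seller $i$.*

*(iii) $\sum_{i\in B}C_i\ge\Delta(B)$ for every $B\subseteq\mathcal I$.*

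The number $P$ is the highest price that the sellers jointly receive for an additional unit of supply. Condition (i) says that the speculator would profit from undoing any discrimination below that price. Condition (ii) permits purchases from sellers whose values exceed $P$. The sellers jointly lose on those purchases, but the speculator cannot cancel them without paying more in information rents than he saves.

In condition (iii), $C_i$ is seller $i$'s expected payoff when his costs above $P$ are reimbursed. The excess of $\Delta(B)$ over $\sum_{i\in B}\Delta(\{i\})$ is the gain from supply withholding by the group $B$.

For fixed $P$, the conditions and the auctioneer's payoff are linear in $(q,\bar y,U)$. Optimal design with arbitrary sellers is therefore a linear program followed by a search over one number.

Necessity is proved in the Appendix. The argument attaches multipliers $\Lambda_i$ to (2) and reads them as fictitious value distributions. What the auction guarantees to these fictitious sellers cannot exceed their joint surplus. The speculator's virtual surplus is always at least that large, and it is strictly larger unless $\Lambda_i=F_i$ below $P$.

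### 3.2 The Challenge Auction

Suppose (i)–(iii) hold. Let $L=\sum_iC_i-\Delta(\mathcal I)\ge0$, and define
$$S(c)=L+\int_{\min\{c,P\}}^P\bar y(s)\,ds,\qquad T(y)=\min_{0\le c\le P}\{S(c)+cy\},\qquad V(B)=\mathbb E\,S(\underline v_B).$$
Then $T$ is a tariff, and $S(c)$ is the surplus that a single supplier with cost $c$ obtains from it. If $\bar y\equiv1$ and $L=0$, then $T(y)=Py$. Applying (iii) to $\mathcal I\setminus B$ gives
$$V(B)=\sum_{i\in\mathcal I}C_i-\Delta(\mathcal I\setminus B)\ge\sum_{i\in B}C_i,\quad\text{with equality for }B=\mathcal I.\tag{5}$$

Each seat either abstains or bids a number $b_i\in[0,1]$, with or without a challenge. If anyone bids, the auctioneer pays $T(y)$ in total. There are three cases.

1. **Everyone bids and nobody challenges.** The allocation is $q(b)$. Let $d_i(b_i)=U_i(b_i)+b_iQ_i(b_i)-\mathbb E[T(y(b_i,v_{-i}))]/N$. Seller $i$ receives
$$\frac{T(y(b))}N+d_i(b_i)-\frac1{N-1}\sum_{j\ne i}\big(d_j(b_j)-\mathbb E\,d_j(v_j)\big).$$

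2. **Everyone bids and only $i$ challenges.** Seller $i$ supplies with probability $Q_i(b_i)$ and receives $U_i(b_i)+b_iQ_i(b_i)$. Nobody else supplies. The other sellers share equally the difference between $T(y)$ and this payment.

3. **Otherwise,** let $B\neq\emptyset$ be the set of bidders and $\underline b$ the lowest bid. If $\underline b<P$, a lowest bidder supplies with probability $\bar y(\underline b)$, with ties broken at random. If not, nobody supplies. Let $E_k$ be the expectation of $S(\underline b)$ when the bids of sellers $j\in B$ with $j>k$ are replaced by independent draws from $F_j$. Bidder $i$ receives
$$b_iq_i+C_i+\frac{V(B)-\sum_{j\in B}C_j}{|B|}+E_i-E_{i-1}.$$

The proof that this auction works is given here, since it explains the design.

**Proof of sufficiency in Theorem 1.**

*Step 1: the payments add up.* By (i) and (ii), at almost every $v$ the minimum defining $T(y(v))$ is attained at $c=\min\{\underline v,P\}$. Hence
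$$T(y(v))=S(\underline v)+\sum_i\min\{v_i,P\}\,q_i(v).$$
Taking expectations and using (5) gives $\mathbb E\,T(y)=\sum_i\mathbb E[U_i+v_iQ_i]$, that is, $\sum_i\mathbb E\,d_i=0$. So the payments in case 1 sum to $T(y)$. In case 3, $E_0=V(B)$ and $E_N=S(\underline b)$, so they sum to $S(\underline b)+\underline b\,y=T(y)$. At every message profile, including total abstention, we therefore have
$$\tau\le S(c)+cy\quad\text{for all }c\in[0,P].\tag{6}$$

*Step 2: equilibrium.* Suppose the other sellers bid their values and do not challenge. A bid $b$, with or without a challenge, gives type $v$ the payoff $U_i(b)+(b-v)Q_i(b)$. This is at most $U_i(v)$, with equality at $b=v$. Abstention gives $0\le U_i(v)$. Thus truthful bidding without challenges is an equilibrium, and it produces the outcome.

*Step 3: a guarantee for a fictitious population.* Let $G_i$ be the greatest convex minorant of $(v-P)F_i(v)$ on $[P,1]$, with right derivative $G_i'$. Define
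$$\Lambda_i=F_i\text{ on }[0,P),\qquad\Lambda_i=\min\{1,G_i'\}\text{ on }[P,1),\qquad\Lambda_i(1)=1.$$
The line $(v-P)F_i(P)$ is a minorant that touches at $P$, so $G_i'\ge F_i(P)$ and $\Lambda_i$ is a CDF. By construction $\psi_i\ge0$, with equality at every admissible point. Lemma 1 and (ii) then give $\int U_i\,d\Lambda_i=C_i$.

Suppose that seller $i$ challenges and bids his value. Fix any messages from the other seats. They determine whether case 2 or case 3 applies. In case 2 his payoff is $U_i(v_i)$, whose $\Lambda_i$-average is $C_i$.

In case 3 his payoff is at least $C_i+E_i-E_{i-1}$, by (5). The term $E_i$ depends on $b_i$ only through $\min\{b_i,P\}$, which has the same law under $\Lambda_i$ as under $F_i$. So $E_i-E_{i-1}$ has $\Lambda_i$-average zero, and the average payoff is again at least $C_i$.

Rounding the bid to a finite grid of mesh $\delta$ costs at most $2\delta$ in either case, because $U_i$ and $S$ are 1-Lipschitz. Hence, whatever the threat, (2) restricted to the grid implies $\int u_i\,d\Lambda_i\ge C_i-2\delta$.

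*Step 4: no profit.* By (3), (4), $\psi_i\ge0$, and $y\le\sum_ix_i$,
$$\Pi\le\mathbb E\big[\tau-\min\{\underline v,P\}\,y\big]-\sum_iC_i+2N\delta=\mathbb E\big[\tau-\min\{\underline v,P\}\,y-S(\underline v)\big]+2N\delta.\tag{7}$$
By (6), the right side is at most $2N\delta$. ∎

## 4 The Optimal Auction with Symmetric Sellers

Let $F_i=F$ for all $i$. Define
$$z(r)=\Pr[\underline v\le r],\qquad A(r)=\mathbb E[J(\underline v)\mid\underline v\le r],\qquad \kappa(v)=\min_{v\le s\le1}K(s).$$
Here $A(r)\le r$ is the average price in the second-price auction with reserve $r$.

**Assumption 1 (Regularity).** The density is continuously differentiable on $(0,1]$, $J$ is nondecreasing, and the functions $v\mapsto vF(v)$ and $\theta\mapsto\theta\,\kappa(F^{-1}(\theta))$ are convex.

The last requirement says that $\kappa(v_i)$ is itself a regular cost. Assumption 1 holds for $F(v)=v^\eta$ with any $\eta>0$, the family in Deng's example. This is verified in the Appendix.

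**Theorem 2.** *Under Assumption 1, let $r\in(0,1]$ and $p(r)=\max\{A(r),K(r)\}$.*

*(a) Take any auction, and any scheme that maximizes $\Pi$ against it and has $\Pi\ge0$. If the auctioneer buys with probability $z(r)$, her expected payment is at least $z(r)p(r)$.*

*(b) There is a finitely speculation-proof challenge auction that buys from the lowest-value seller whenever $\underline v\le r$, at the fixed total price $p(r)$.*

*Hence the auctioneer's optimal payoff is*
$$W^*=\max_{0<r\le1}\ z(r)\,\big[w-\max\{A(r),K(r)\}\big].$$

Part (a) covers every equilibrium of every speculation-proof auction, finitely so or not. It also covers auctions that leave the speculator a profit. So accommodating him is never useful.

Setting $r=\min\{w,1\}$ in part (b) restores full efficiency. For $w<1$ it leaves the auctioneer a positive surplus, because $p(w)<w$. At the other extreme, $p(1)=1$. An auctioneer who must buy with certainty pays the highest possible value, however many sellers there are.

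**Example 1.** Let $N=2$, $F(v)=v$ and $w=1$. The optimal reserve is $1/2$, with $K(1/2)=0$ and $A(1/2)=4/9$. Case 1 can be run as follows. The lower bidder wins if his bid is at most $1/2$, and the auctioneer pays him $4/9$. In addition, a seller who bids $b\le1/2$ receives $4b/9-b^2/2-5/72$ from his rival. The auctioneer earns $5/12$, exactly what she could earn if there were no speculator.

## 5 A Comparison with Two Benchmarks

### 5.1 Myerson's Auction

Suppose that each $J_i$ is strictly increasing and $J_i(r_i)=w$ for some $r_i\in(0,1)$. Without a speculator, the optimal auction buys from the seller with the lowest $J_i(v_i)$, provided it is at most $w$, and sets $U_i(1)=0$ (Myerson, 1981).

**Corollary 1.** *(a) With symmetric sellers and Assumption 1, a speculation-proof auction implements Myerson's outcome if and only if $w\le1/f(r_1)+A(r_1)$.*

*(b) Suppose each $vF_i(v)$ is convex, and there is no interval $(0,\varepsilon)$ on which all the $J_i$ coincide. A finitely speculation-proof auction implements Myerson's outcome if and only if $w\le1/f_i(r_i)$ for every $i$.*

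For two uniform sellers, the condition in (a) is $w\le(9-\sqrt{33})/2\approx1.63$. If one distribution is changed to $v^\eta$ with $\eta\ne1$, however close to one, then (b) requires $w\le1$. The reason is that Myerson's auction now discriminates at arbitrarily low values, which forces $P=0$.

### 5.2 Posted Prices

A speculation-proof auction deters a speculator who has any positive cost of entry. It may still admit schemes that exactly break even, including other equilibria of the auction itself. To measure the risk from these, define an auction's *guarantee* as
$$\lim_{\varepsilon\downarrow0}\ \inf\{W:\text{schemes with }\Pi\ge-\varepsilon\}.$$

**Theorem 3.** *For arbitrary $F_1,\dots,F_N$ as in Section 2, the highest guarantee among finitely speculation-proof auctions is*
$$W^{\mathrm{post}}=\max_{0\le P\le1}(w-P)\Pr[\underline v\le P].$$
*It is attained by a challenge auction with tariff $T(y)=Py$.*

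Thus any gain over a posted price depends on the auctioneer's ability to select the equilibrium. Seeking that gain need not be risky. The proof shows that every challenge auction with $\bar y\equiv1$, $L=0$ and $P\le w$ guarantees at least $(w-P)\Pr[\underline v\le P]$. The auction in Example 1 earns about $0.417$ in its truthful equilibrium and guarantees $280/729\approx0.384$. The best possible guarantee is $2/(3\sqrt3)\approx0.385$.

## 6 Extension to Several Units

Suppose that the auctioneer buys up to $k<N$ items, so that $q_i\in[0,1]$ and $y\le k$. Sellers are symmetric. Let $A_k(r)$ be the expected payment divided by the expected quantity in the $(k+1)$st-price auction with reserve $r$.

**Proposition 1.** *Suppose $f$ is continuously differentiable on $(0,1]$ and $vF(v)$ is convex. For every $r\in(0,1]$, a finitely speculation-proof auction implements the allocation of the $(k+1)$st-price auction with reserve $r$, at the unit price $\max\{A_k(r),K(r)\}$.*

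So speculation can be deterred at no cost whenever $K(r)\le A_k(r)$. When this inequality fails, I do not claim that the construction is optimal for $k>1$.

## 7 Conclusion

Speculation can be prevented by the rules of the auction, even if the speculator can contract freely and carry out any threat. The auctioneer must tie her total payment to the quantity delivered, and she must offer each seller a challenge that protects him on average. In exchange, she gives up discrimination below the top price and limits her purchases above it.

The construction uses the value distributions and transfers among sellers. Participation is voluntary, but a bidder may end up with a loss ex post. Design under ex post participation constraints, and design against a speculator with private information about values, remain open.

## Appendix: Proofs

**Proof of Lemma 1.** By (1) and Fubini's theorem, $\int u_i\,d\Lambda_i=u_i(1)+\int_0^1\Lambda_iX_i\,dv$, and likewise for $F_i$. Subtracting gives the first identity, and summing over $i$ gives (3). For (4), note that $c_i(v)=v$ below $P$ and that $\int_P^r(c_i-P)\,dF_i=\psi_i(r)$. Integrate this against $\mu_X$. ∎

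The next lemma is the main step for necessity and for Theorem 3. For a given auction, let
$$S(c)=\sup\{\tau(m)-cx:\ m\in\textstyle\prod_iM_i,\ y(m)\le x\le1\},\qquad c\in\mathbb R.$$
This function is convex and nonnegative, with slopes in $[-1,0]$. Let $-\bar y$ be its left derivative. Then $\bar y=1$ on $(-\infty,0]$ and $\bar y(s)\to0$ as $s\to\infty$. Put $P=\min\{1,\sup\{s:\bar y(s)>0\}\}$, so that $S$ is constant on $[P,1]$. A *plan* maps a seller's values to lotteries over his messages.

**Lemma 2.** *For a finitely speculation-proof auction, there are CDFs $\Lambda_i^n\to\Lambda_i$ (weakly) and numbers $g_i^n\to g_i$ with the following properties.*

*(a) Seller $i$ has a plan whose $\Lambda_i^n$-average payoff is at least $g_i^n$ against every threat.*

*(b) $\Lambda_i=F_i$ on $[0,P)$, and $\psi_i\ge0$ on $[P,1]$.*

*(c) $\sum_{i\in B}g_i\le\mathbb E\,S(\underline v_B)$ for every nonempty $B$, with equality for $B=\mathcal I$.*

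**Proof.**

*Step 1: multipliers.* Take $\varepsilon=1/n$ in Definition 1. Let $R_i^n$ be the restricted version of $R_i$, which is continuous in $v$ and convex in $\sigma_i$. Consider all $(\pi,h_1,\dots,h_N)\in\mathbb R\times C[0,1]^N$ such that $\pi\le\Pi$ and $h_i\le u_i-R_i^n$ for some rule and some threats. This set is convex. It does not meet the open convex set $\{\pi>1/n,\ h_i>0\text{ for all }i\}$.

Separation gives a number $\lambda_0\ge0$ and nonnegative measures $\Lambda_i^n$, not all zero, such that $\lambda_0\pi+\sum_i\int h_i\,d\Lambda_i^n\le\lambda_0/n$ on the first set. Adding any real constant to $u_i$ subtracts that constant from $\Pi$. So each $\Lambda_i^n$ has mass $\lambda_0$, and we may normalize $\lambda_0=1$. With $g_i^n=\inf_{\sigma_i}\int R_i^n\,d\Lambda_i^n$, every rule satisfies
$$\Pi+\sum_i\int u_i\,d\Lambda_i^n\le\sum_ig_i^n+\frac1n.\tag{8}$$

The average payoff of a plan using messages in $M_i^\varepsilon$ is bilinear in the plan and the threat. It depends on the plan only through the probability of each message and the expectation of the value times the indicator of each message. These vectors form a compact convex subset of a Euclidean space. The minimax theorem therefore gives (a).

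Now let the sellers in $B$ follow these plans with independent values drawn from $\Lambda_i^n$, while the others abstain. At any profile, their total payoff is at most $S$ evaluated at their lowest value. So $\sum_{i\in B}g_i^n$ is at most the expectation of that quantity.

Pass to a subsequence along which all $\Lambda_i^n$ and $g_i^n$ converge. Let $\tilde v_i\sim\Lambda_i$ be independent. From (3), (8) and the preceding paragraph,
$$\sup_{\text{rules}}\mathbb E\Big[\tau-\sum_ic_ix_i\Big]\le\sum_ig_i,\qquad\sum_{i\in B}g_i\le\mathbb E\,S\big(\min_{i\in B}\tilde v_i\big).\tag{9}$$

*Step 2: the speculator's virtual surplus.* Let $\bar c_i$ be the ironed version of $c_i$ (Myerson, 1981). It is nondecreasing and integrable, and $\mathbb E[c_iX]=\mathbb E[\bar c_iX]$ whenever $X$ is a bounded nonincreasing function of $\bar c_i$. Moreover,
$$H_i(s):=\mathbb E(s-\bar c_i)^+=\max_{0\le r\le1}\int_0^r(s-c_i)\,dF_i=\max_{0\le r\le1}\Big\{(s-r)F_i(r)+\int_0^r\Lambda_i\Big\}.\tag{10}$$
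The CDF of $\bar c_i$ at $s$ is $F_i$ evaluated at the largest maximizer.

Take finitely many pairs $(m,x)$ from the definition of $S$. At each profile choose a pair that maximizes $\tau(m)-x\min_i\bar c_i$, breaking ties in a fixed order. Split $x$ equally among the sellers with the lowest $\bar c_i$. Then $X_i$ is a nonincreasing function of $\bar c_i$, so this defines a rule. Let the finite set increase to one whose pairs $(\tau(m),x)$ are dense among all such pairs. Monotone convergence and (9) give
$$\mathbb E\,S(\min_i\bar c_i)\le\sum_ig_i\le\mathbb E\,S(\min_i\tilde v_i).\tag{11}$$

*Step 3: properties of $H_i$.* Let $I_i(s)=\mathbb E(s-\tilde v_i)^+$. Choosing $r$ to be the point of $[0,1]$ nearest to $s$ in (10) shows that $H_i\ge I_i$ everywhere.

At an interior maximizer $r$, the one-sided derivatives give
$$\Lambda_i(r)\le F_i(r)+(r-s)f_i(r)\le\Lambda_i(r-).$$
Since $\Lambda_i$ is nondecreasing, both inequalities are equalities. This has two consequences.

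First, if $H_i(s)=I_i(s)$ for some $s\in(0,1)$, then $r=s$ is a maximizer, so $\Lambda_i(s)=F_i(s)$.

Second, no interior $r$ is a maximizer for two different values of $s$. For $s\in(0,1)$ all maximizers are interior: small positive $r$ beats $r=0$, and the left derivative at $r=1$ is negative. Maximizers are nondecreasing in $s$. Hence $\Pr[\bar c_i>s]$ is positive and strictly decreasing on $(0,1)$.

*Step 4: the reverse of (11).* Let $a$ be any integrable random variable, and put $\omega(s)=\bar y(s)\Pr[a>s]$ and $\nu=-d\omega\ge0$. For each $c$,
$$\mathbb E\,S(\min\{c,a\})=\mathbb E\,S(a)+\int_c^\infty\omega(s)\,ds=\mathbb E\,S(a)+\int(s-c)^+\,d\nu(s).$$
Apply this with $a$ the minimum of the other $N-1$ coordinates. Replacing $\bar c_i$ by $\tilde v_i$ lowers the expectation of $S(\min)$ by $\int(H_i-I_i)\,d\nu\ge0$. Replacing the coordinates one at a time reverses (11). So (11) holds with equality, and every replacement has zero effect, in any order.

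Replace coordinate $i$ first, so that $a=\min_{j\ne i}\bar c_j$. If $P>0$, Step 3 shows that $\omega$ is strictly decreasing on $(0,P)$. If $P=0$, then $\omega$ jumps down at $0$. In both cases the support of $\nu$ contains $[0,P]$. By continuity, $H_i=I_i$ on $[0,P]$.

By Step 3 and right-continuity, $\Lambda_i=F_i$ on $[0,P)$. The equality $H_i(P)=I_i(P)$, read through (10), gives $\psi_i\ge0$ on $[P,1]$. This proves (b).

Finally, $S$ is constant on $[P,1]$, so $\tilde v_i$ may be replaced by $v_i$ in (9) and (11). This proves (c). ∎

**Proof of necessity in Theorem 1.** Let $(q,U)$ be an equilibrium outcome of a finitely speculation-proof auction, and apply Lemma 2. The plan in (a) is an available deviation, so $g_i^n\le\int U_i\,d\Lambda_i^n$, and therefore $g_i\le\int U_i\,d\Lambda_i$. The equilibrium is a rule with $\Pi=0$. By Lemma 1 and parts (b) and (c),
$$\sum_ig_i\le\sum_i\int U_i\,d\Lambda_i=\mathbb E\Big[\tau-\sum_i\min\{v_i,P\}q_i\Big]-\sum_i\int_{(P,1]}\psi_i\,d\mu_{Q_i}\le\mathbb E\,S(\underline v)=\sum_ig_i.$$
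So every inequality is an equality.

It follows that, almost everywhere, only sellers with the lowest $\min\{v_i,P\}$ supply, and $\tau-y\min\{\underline v,P\}=S(\min\{\underline v,P\})$. Thus $-y$ is a subgradient of $S$ at $\min\{\underline v,P\}$. This gives (i) and the first part of (ii).

Also, the continuous function $\psi_i\geq0$ vanishes at every cutoff $r>P$ of $Q_i$. For such $r$ and all $v\in[P,1]$,
$$(v-P)F_i(v)\ge\int_P^v\Lambda_i\ge(r-P)F_i(r)+\Lambda_i(r)(v-r).$$
So $r$ is admissible, which completes (ii).

Finally, $g_i=\int U_i\,d\Lambda_i=C_i$ by Lemma 1. For $B\ne\mathcal I$, part (c) gives
$$\sum_{i\in B}C_i\ge\mathbb E\,S(\underline v)-\mathbb E\,S(\underline v_{\mathcal I\setminus B})=\Delta(B).$$
For $B=\mathcal I$ it gives $\sum_iC_i=S(P)+\Delta(\mathcal I)\ge\Delta(\mathcal I)$. This is (iii). ∎

**Proof of Theorem 2.** For $P\ge0$, the function $(v-P)F(v)$ is convex on $[P,1]$, because its second derivative is
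$$(1-P/v)(2f+vf')+2Pf/v\ge0.$$
Its slope at $v$ is at most one exactly when $K(v)\le P$. So for $0\le P\le r$, the inequality $\kappa(r)\le P$ implies $K(r)\le P$. Taking $P=\max\{A(r),\kappa(r)\}$ shows that $p(r)=\max\{A(r),\kappa(r)\}$.

*Part (b).* Take $P=p(r)\le r$ and $\bar y\equiv1$. Let the lowest-value seller supply when $\underline v\le r$, and set $U_i(1)=z(r)[P-A(r)]/N\ge0$. Conditions (i) and (ii) hold.

Each seller's expected payment is $\mathbb E[JQ]+U_i(1)=P\,\mathbb E\,Q$, so $\mathbb E\,U_i=\mathbb E[(P-v)Q]$. Let $V_n=\int_0^P[1-(1-F)^n]\,ds$. Then $C_i=\mathbb E[(P-v)^+Q]=V_N/N$. Since $V_n$ is concave in $n$ and $V_0=0$,
$$\Delta(B)=V_N-V_{N-|B|}\le|B|\,V_N/N.$$
So (iii) holds, with $L=0$. Theorem 1 applies, and the tariff is $T(y)=Py$.

*Part (a), Step 1: cancelling deliveries.* Let $\mathcal C$ be the convex set of pairs $(y_0,\tau_0)$ generated by lotteries over message profiles. I claim that for each such pair and almost every $v$ with $y(v)\ge y_0$,
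$$\tau(v)-\tau_0\ge\kappa(\underline v)\,[y(v)-y_0].\tag{12}$$
Suppose not. Since $\kappa$ is continuous, there are $s\in(0,1)$ and a set $D\subseteq(s,1]^N$ of positive probability on which $y\ge y_0$ and $\tau-\tau_0<\kappa(s)(y-y_0)$.

On $D$, switch to the lottery generating $(y_0,\tau_0)$, and lower the $x_i$ by a total of $y-y_0$. The new interim probabilities satisfy $\tilde X_i\le X_i$, with equality on $[0,s]$. Let $\hat X_i$ be the nonincreasing rearrangement of $\tilde X_i$ with respect to $F$. Rearrangement preserves order, so $\hat X_i\le X_i$ almost everywhere, again with equality on $[0,s]$.

Since $\hat X_i$ and $\tilde X_i$ have the same distribution, there is a coupling $(v_i,v_i')$ with both marginals $F$ and $\tilde X_i(v_i')=\hat X_i(v_i)$. The speculator draws $v_i'$ given $v_i$, independently across sellers, and applies the modified allocation and lottery at $v'$. The interim probabilities are then $\hat X_i$.

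Set $\hat u_i(v)=u_i(0)-\int_0^v\hat X_i\ge u_i(v)$ and keep the threats. This is a scheme. Apply (3) with point masses at $0$, and use $K\ge\kappa(s)$ on $(s,1]$. Profit rises by
$$\mathbb E[\mathbf 1_D(\tau_0-\tau)]+\sum_i\mathbb E[K\,(X_i-\hat X_i)]\ge\mathbb E\big[\mathbf 1_D\big(\tau_0-\tau+\kappa(s)(y-y_0)\big)\big]>0.$$
This contradicts optimality and proves (12).

*Step 2: the price of each layer of supply.* Let $\Theta(a)=\sup\{\tau_0:(a,\tau_0)\in\mathcal C\}$. This function is bounded and concave, with $\Theta(0)\ge0$. Write $\Theta'$ for its right derivative. Apply (12) to $(0,0)$ and to a countable dense subset of $\mathcal C$. For almost every $v$, we get $\tau(v)\ge0$ if $y(v)=0$, and
$$\Theta(a)\le\tau(v)-\kappa(\underline v)[y(v)-a]\quad\text{for all }0<a<y(v).$$
Since $\tau(v)\le\Theta(y(v))$, concavity gives $\Theta'(a)\ge\kappa(\underline v)$ for these $a$. Letting $a\uparrow y(v)$ gives $\tau(v)\ge\int_0^{y(v)}\Theta'(a)\,da$.

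Let $\zeta_a=\Pr[y(v)>a]$. If $\zeta_a>0$, the essential supremum of $\underline v$ on the event $\{y>a\}$ is at least $z^{-1}(\zeta_a)$. Hence $\Theta'(a)\ge\kappa(z^{-1}(\zeta_a))$. Define $\Phi(\zeta)=\zeta\,\kappa(z^{-1}(\zeta))$ and $\Phi(0)=0$. Then
$$\mathbb E\,\tau\ge\int_0^1\Phi(\zeta_a)\,da,\qquad\int_0^1\zeta_a\,da=z(r).$$

*Step 3: $\Phi$ is convex.* Let $h(\xi)=\kappa(F^{-1}(1/\xi))$ for $\xi\ge1$. It is nonincreasing. It is also convex, being the perspective transform of $\theta\,\kappa(F^{-1}(\theta))$.

If $\zeta=1-(1-\theta)^N$, then $\zeta/\theta=\rho(\zeta):=\sum_{j=0}^{N-1}(1-\zeta)^{j/N}$, which is concave. So $\Phi(\zeta)=\zeta\,h(\rho(\zeta)/\zeta)$. The function $(\rho,\zeta)\mapsto\zeta h(\rho/\zeta)$ is jointly convex and nonincreasing in $\rho$, so $\Phi$ is convex on $(0,1]$. Convexity extends to $0$ because $\kappa\le1$. Jensen's inequality now gives $\mathbb E\,\tau\ge z(r)\kappa(r)$.

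*Step 4.* Abstention gives $u_i(1)\ge0$. Use (3) with point masses at $1$, together with $\Pi\ge0$ and the fact that $J$ is nonnegative and nondecreasing:
$$\mathbb E\,\tau\ge\sum_i\mathbb E[J(v_i)x_i]\ge\mathbb E[J(\underline v)\,y]\ge\mathbb E[J(\underline v)\mathbf 1_{\{\underline v\le r\}}]=z(r)A(r).$$
Together with Step 3, this proves (a). ∎

**Assumption 1 for power distributions.** If $F(v)=v^\eta$, then $vF(v)$ is convex and $J$ is linear. Put $\alpha=1/\eta$ and $\theta=F(v)$, so that $K=(1+\alpha)\theta^\alpha-\alpha\theta^{\alpha-1}$.

For $\alpha\le1$, $K$ is increasing and $\theta K$ is convex. For $\alpha>1$, $K$ is minimized at $\theta_0=(\alpha-1)/(\alpha+1)$. Then $\theta\kappa$ is linear to the left of $\theta_0$ and differentiable at $\theta_0$. To the right, its second derivative is $\alpha\theta^{\alpha-2}[(1+\alpha)^2\theta-\alpha(\alpha-1)]>0$.

**Proof of Corollary 1.** Part (a) follows from Theorem 2, because $K(r_1)=w-1/f(r_1)$.

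For (b), suppose the conditions of Theorem 1 hold with $P>0$. Choose $s<\min\{P,r_1,\dots,r_N\}$ and sellers $i,j$ with $J_j(s)<J_i(s)$. With positive probability, $v_i$ is just below $s$, $v_j$ is just above $s$, and all other values are near one. Myerson's auction then buys from $j$, contrary to (i). So $P=0$.

With $P=0$ and $\bar y(0)=1$, only admissibility remains to be checked. The largest cutoff of $Q_i$ is $r_i$. By convexity, all cutoffs are admissible exactly when $K_i(r_i)\le0$, that is, when $w\le1/f_i(r_i)$. ∎

**Proof of Theorem 3.**

*Attainment.* Let $P\le w$ be an optimal posted price, and let $\bar y\equiv1$. Let the lowest-value seller supply when $\underline v<P$. Choose $U_i(1)$ so that
$$C_i=\int_0^PF_i(s)\prod_{j<i}[1-F_j(s)]\,ds.$$
The integrand is the probability that $i$ is the smallest index with $v_i\le s$. So (iii) holds, with equality for $B=\mathcal I$. Also $U_i(1)=C_i-\Delta(\{i\})\ge0$. The challenge auction for this outcome has $\tau=Py$.

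Letting $\delta\to0$ in (7) shows that every scheme satisfies
$$\Pi\le-\mathbb E[(P-\underline v)^+(1-y)].$$
If $\Pi\ge-\varepsilon$, then $\mathbb E\,y\ge\Pr[\underline v\le P-\sqrt\varepsilon]-\sqrt\varepsilon$. Since $W=(w-P)\mathbb E\,y$, the guarantee is at least $W^{\mathrm{post}}$.

*Upper bound.* Take any finitely speculation-proof auction, apply Lemma 2, and fix $\delta>0$. Let $\sigma_i$ consist of the other seats following their plans from Lemma 2(a), with independent fictitious values drawn from $\Lambda_j^n$.

Whatever seller $i$ sends, each fictitious seller $j$ averages at least $g_j^n$. Total payoffs never exceed $S$ evaluated at the lowest value. By Lemma 2(b) and the Lipschitz continuity of $S$, for large $n$ and all $v$,
$$R_i(v)\le\mathbb E\,S(\min\{v,\underline v_{\mathcal I\setminus\{i\}}\})-\sum_{j\ne i}g_j+\delta.$$

Choose finitely many message profiles, including total abstention, such that the maximum $\hat S(c)$ of $\tau-cy$ over them is within $\delta$ of $S(c)$ on $[0,1]$. At each $v$, use a profile attaining $\hat S(\underline v)$, with ties broken in a fixed order. Take the item from the lowest-value seller, and set
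$$u_i(v)=\mathbb E\,\hat S(\min\{v,\underline v_{\mathcal I\setminus\{i\}}\})-\sum_{j\ne i}g_j+2\delta.$$
This satisfies (1) and (2). By Lemma 2(c),
$$\Pi=(N-1)\,\mathbb E[S(\underline v)-\hat S(\underline v)]-2N\delta\ge-2N\delta.$$

In this scheme $y$ is a nonincreasing function of $\underline v$. So $y=\mu([\underline v,1])$ almost everywhere, for a measure $\mu$ of mass at most one. The payment is
$$\tau=\hat S(\underline v)+\underline v\,y=\hat S(1)+\int_{[\underline v,1]}s\,d\mu(s).$$
Since $\hat S(1)\ge0$, we obtain $W\le\int(w-s)\Pr[\underline v\le s]\,d\mu(s)\le W^{\mathrm{post}}$. As $\delta$ was arbitrary, the guarantee is at most $W^{\mathrm{post}}$. ∎

**Proof of Proposition 1.** Let $P=\max\{A_k(r),K(r)\}\le r$, and let $Q$ be the interim allocation. Set $U_i(1)=[P-A_k(r)]\,\mathbb E\,Q$ and $T(y)=Py$.

Use the challenge auction with two changes. First, replace $S(\underline b)$ by the sum of the $k$ largest numbers $(P-b_j)^+$ among bidders, and define $V(B)$ and the conditional expectations accordingly. Second, in case 3 buy from the $k$ lowest bidders below $P$, or from all of them if there are fewer.

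As in Theorem 2(b), expected payments equal $P\,\mathbb E\,y$, and $C_i=\mathbb E[(P-v)^+Q]=V(\mathcal I)/N$. The ratio $V(B)/|B|$ is the expectation of $(P-v)^+$ times the probability that fewer than $k$ of $|B|-1$ rivals have values below $v$. It is nonincreasing in $|B|$, so the inequality in (5) holds. The payments add up to $Py$ in all three cases.

Every cutoff above $P$ is admissible, by convexity and $K(r)\le P$. So Steps 2 and 3 of the sufficiency proof are unchanged.

For Step 4, we have $y\le\min\{k,\sum_ix_i\}$ and $x_i\le1$. Hence $Py-\sum_i\min\{v_i,P\}x_i$ is at most the sum of the $k$ largest numbers $(P-v_i)^+$. Its expectation is at most $V(\mathcal I)=\sum_iC_i$, so $\Pi\le2N\delta$. ∎

## References

Aggarwal, G., K. Bhawalkar, G. Guruganesh, and A. Perlroth (2021). Maximizing revenue in the presence of intermediaries. arXiv:2111.10472.

Che, Y.-K., and J. Kim (2006). Robustly collusion-proof implementation. *Econometrica* 74, 1063–1107.

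Che, Y.-K., and J. Kim (2009). Optimal collusion-proof auctions. *Journal of Economic Theory* 144, 565–603.

Crémer, J., and M. Riordan (1985). A sequential solution to the public goods problem. *Econometrica* 53, 77–84.

Csóka, E. (2021). A robust efficient dynamic mechanism. arXiv:2110.15219.

Csóka, E., H. Liu, A. Rodivilov, and A. Teytelboym (2024). A collusion-proof efficient dynamic mechanism. Working paper.

d'Aspremont, C., and L.-A. Gérard-Varet (1979). Incentives and incomplete information. *Journal of Public Economics* 11, 25–45.

Deng, S. (2022). Speculation in procurement auctions. arXiv:2203.03044.

Dequiedt, V. (2007). Efficient collusion in optimal auctions. *Journal of Economic Theory* 136, 302–323.

Doraszelski, U., K. Seim, M. Sinkinson, and P. Wang (2017). Ownership concentration and strategic supply reduction. NBER Working Paper 23034.

Jackson, M. (1992). Implementation in undominated strategies: A look at bounded mechanisms. *Review of Economic Studies* 59, 757–775.

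Jullien, B. (2000). Participation constraints in adverse selection models. *Journal of Economic Theory* 93, 1–47.

Laffont, J.-J., and D. Martimort (2000). Mechanism design with collusion and correlation. *Econometrica* 68, 309–342.

Liu, J., A. Rubinstein, E. N. Tas, S. M. Weinberg, and Q. Zhang (2026). Single-item auctions with a monopolist intermediary. arXiv:2605.21934.

McAfee, R. P., and J. McMillan (1992). Bidding rings. *American Economic Review* 82, 579–599.

Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research* 6, 58–73.

Pavlov, G. (2008). Auction design in the presence of collusion. *Theoretical Economics* 3, 383–429.
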